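\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Qw}{Q_{\mathrm w}}
\newcommand{\Qr}{Q_{\mathrm r}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
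\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Scaling limit of random walk on critical dynamical percolation]{Scaling limit of random walk on critical dynamical percolation in the mean-field regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the random walk on critical dynamical percolation with refresh rate $\mu$. We find its scaling limit as $\mu\downarrow0$ on $\Z^d$ for $d\ge11$, and on a class of nonamenable graphs containing regular trees, their products, and regular hyperbolic tilings with even faces. The walk moves in rare bursts, separated by times of order $\mu^{-1}\log(1/\mu)$. On the nonamenable graphs, the rescaled distance from the starting point converges to a compound Poisson process with exponential jumps. On $\Z^d$, the rescaled walk converges to a Brownian motion subordinated by the same process. The law of large numbers and the central limit theorem hold on all longer time scales. For $\mu^{-1}\ll t\ll\mu^{-1}\log(1/\mu)$ they fail, and the typical displacement is $\exp(\Theta(\mu t))$.
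\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be an infinite transitive graph with root $o$. In \textbf{dynamical percolation} $(\eta_t)_{t\ge0}$, each edge has its own Poisson clock of rate $\mu$, and at each ring the edge is resampled to be open with probability $p$. The random walk $(X_t)_{t\ge0}$ starts at $o$. At rate $1$ it picks a uniform incident edge, which it crosses if the edge is open. In this paper $p=p_c(G)$, the configuration $\eta_0$ is critical Bernoulli percolation, and $\p$ is the joint law of the environment and the walk.

For fixed $\mu$, the long-time behavior is classical. On a nonamenable graph, $\dist(X_0,X_t)/t$ converges to a positive \textbf{speed} $v=v(\mu)$ \cite{GJPSWY}. On $\Z^d$, the walk satisfies an invariance principle with a \textbf{diffusion constant} $\sigma^2=\sigma^2(\mu)$ per coordinate \cite{PSS15}. Gu, Jiang, Peres, Shi, Wu, and Yang \cite{GJPSWY} proved that $\mu\lesssim v\lesssim\sqrt{\mu\log(1/\mu)}$ on nonamenable unimodular graphs with mean-field critical behavior. They conjectured that the true exponent is $3/4$, and that trees and high-dimensional lattices share it. Zuo and Peres \cite{ZP} recently proved that $\sigma^2\asymp\mu^{3/4}$ for $d\ge11$.

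The constants $v$ and $\sigma^2$ are obtained by sending $t\to\infty$ before $\mu\downarrow0$. They do not tell us how the critical walk moves, or when the classical limit theorems begin to apply. We answer both questions by finding the scaling limit. It is neither deterministic on trees nor Gaussian on lattices, and one process governs both cases. Let $(S_t)_{t\ge0}$ be the compound Poisson process with jump rate $1$ and exponential jumps of mean $1$, so that
\begin{equation}\label{eq:psi}
\e\, e^{-\lambda S_t}=e^{-t\psi(\lambda)},\qquad \psi(\lambda):=\frac{\lambda}{1+\lambda}.
\end{equation}
This process will describe the time spent in large clusters. Let $\cC(t)$ be the cluster of $X_t$ in $\eta_t$, and define the \textbf{clock}
\begin{equation}\label{eq:clock}
Z_t:=\frac{1}{\p(|\cC(0)|\ge\mu^{-1/2})}\int_0^t\one\{|\cC(s)|\ge\mu^{-1/2}\}\dd s .
\end{equation}

The nonamenable graphs that we treat are as follows. A \textbf{wall} is a partition of $V$ into two nonempty sets.

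\begin{definition}[Wall graphs]\label{def:wall}
A Cayley graph $G$ of a finitely generated group $\Gamma$ is a nonamenable wall graph if there is a $\Gamma$-invariant set $\mathcal W$ of walls such that:
\begin{itemize}
\item[(i)] $\dist(x,y)$ equals the number of walls in $\mathcal W$ that separate $x$ from $y$;
\item[(ii)] the action of $\Gamma$ on $\mathcal W$ is nonamenable, i.e., for some $c>0$ and every nonnegative $h\in\ell^1(\mathcal W)$ we have $\sum_{s\sim o}\|h\circ s-h\|_1\ge c\|h\|_1$;
\item[(iii)] the matrix of critical connection probabilities is bounded on $\ell^2(V)$.
\end{itemize}
\end{definition}

Regular trees of degree at least $3$ and their finite products are examples. So are the tilings of the hyperbolic plane by regular polygons with an even number of sides. These are Cayley graphs of reflection groups, the walls are given by the reflection lines, and (ii) holds because the stabilizers of these lines are amenable. For all these examples, (iii) is due to Hutchcroft \cite{Hut19,Hut20a}. According to the recent preprint \cite{OAI}, condition (iii) holds on every nonamenable transitive graph.

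\begin{theorem}[Nonamenable graphs]\label{thm:wall}
Let $G$ be a nonamenable wall graph. Then $v(\mu)\asymp\mu^{3/4}$, and there is $T=T(\mu)\asymp\mu^{-1}\log(1/\mu)$ such that, as $\mu\downarrow0$,
\[
\left(\frac{\dist(X_0,X_{tT})}{vT},\ \frac{Z_{tT}}{T}\right)_{t\ge0}\longrightarrow\ (S_t,S_t)_{t\ge0}
\]
in the sense of finite-dimensional distributions.
\end{theorem}

\begin{theorem}[High-dimensional lattices]\label{thm:lattice}
Let $G=\Z^d$ with $d\ge11$, and let $\mathbf B$ be a standard Brownian motion in $\mathbb R^d$, independent of $S$. There is $T=T(\mu)\asymp\mu^{-1}\log(1/\mu)$ such that, as $\mu\downarrow0$,
\[
\left(\frac{X_{tT}}{\sigma\sqrt T},\ \frac{Z_{tT}}{T}\right)_{t\ge0}\longrightarrow\ (\mathbf B_{S_t},S_t)_{t\ge0}
\]
in the sense of finite-dimensional distributions.
\end{theorem}

Thus, with probability tending to $1/e$, the walk has made no macroscopic progress by time $T$, although a typical edge has been refreshed order $\log(1/\mu)$ times. A burst carries it a distance of order $\mu^{-1/4}\log(1/\mu)$ on a tree, and $\mu^{-1/8}\sqrt{\log(1/\mu)}$ on $\Z^d$. The logarithms cancel in $v$ and $\sigma^2$. Since the walk takes unit steps and the limits jump, convergence in the Skorokhod $J_1$ topology is impossible.

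Our last result describes the time scales on either side of $T$.

\begin{theorem}[Longer and shorter times]\label{thm:other}
Let $G$ and $T$ be as in Theorem~\ref{thm:wall} or~\ref{thm:lattice}. Let $t=t(\mu)$ and $\mu\downarrow0$.
\begin{itemize}
\item[(i)] Suppose $t/T\to\infty$. On a wall graph, $\dist(X_0,X_t)/(vt)\to1$ in probability. On $\Z^d$, $X_t/(\sigma\sqrt t)$ converges in law to a standard Gaussian vector.
\item[(ii)] Suppose $\mu t\to\infty$ and $t/T\to0$. For every $\eps>0$ there is $M<\infty$ such that, for all small $\mu$,
\[
\p\left(e^{\mu t/M}\le\dist(X_0,X_t)\le e^{M\mu t}\right)\ge1-\eps .
\]
\end{itemize}
\end{theorem}

Here is the heuristic picture. The cluster of the walker has size of order $n$ with probability $n^{-1/2}$, and such a cluster changes substantially at rate $\mu\sqrt n$. Hence the flux between neighboring dyadic scales is of order $\mu$ at every scale, and $\log|\cC(t)|$ resembles a time-changed symmetric random walk. Transport is dominated by $n\approx\mu^{-1/2}$, where the lifetime of a cluster matches its mixing time $n^{3/2}$. Reaching this scale requires crossing order $\log(1/\mu)$ resistors in series, which explains $T$. Once there, the process returns a geometric number of times, with mean of order $\log(1/\mu)$, before falling back to small clusters. This explains the exponential jumps.

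The proof makes the electrical analogy exact. We show that the bottom of the spectrum of the Fourier-transformed generator satisfies the series law
\begin{equation}\label{eq:series}
\frac1{\Lambda(\theta)}\sim T+\frac1{D\theta^2}\qquad\text{when }\ TD\theta^2=O(1),
\end{equation}
where $2D$ is $v$ or $\sigma^2$. There are three ingredients: a Poincar\'e inequality at each scale of cluster size, an explicit corrector whose energy is uniformly integrable, and an estimate showing that the environment outside a large cluster can be averaged out. We do not need a scaling limit for the clusters themselves.

\subsection*{Related works}
Dynamical percolation is due to H\"aggstr\"om, Peres, and Steif \cite{HPS}. On a regular tree, their criterion for exceptional times fails by a harmonic series, which is the fixed-vertex counterpart of our logarithm. The walk was introduced by Peres, Stauffer, and Steif \cite{PSS15}, and the first critical bounds are in \cite{GJPSWY,GJPSWYZd}. The closest work to ours is that of Zuo and Peres \cite{ZP}, who determine $\sigma^2$ up to constants for all $p$ and $\mu$ when $d\ge11$. Their lower bound joins two clusters by a short path, and the same construction underlies our Lemma~\ref{lem:poincare}. The use of the barycenter as a test function and the comparison of different refresh rates through the Dirichlet form also appear in their paper.

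For static percolation, the near-critical diffusivity in high dimensions was determined up to constants by Gu, Hutchcroft, and Li \cite{GHL}. Scaling limits of high-dimensional critical clusters were obtained by Blanc-Renaudie and Hutchcroft \cite{BH}, and scaling limits of walks on critical clusters in \cite{RWlimit} and, in the plane, in \cite{DMMY}. Deriving limit theorems from a perturbed principal eigenvalue is the method of Nagaev and Guivarc'h; see \cite{HH}. In our setting the perturbation is singular, since by \eqref{eq:series} the quadratic approximation fails while $\Lambda$ is still far below the spectral gap, which is of order $\mu$.

\subsection*{Organization}
Section~\ref{sec:prelim} collects static estimates and sets up the spectral problem. Section~\ref{sec:main} derives the theorems from two propositions about $\Lambda$. The three ingredients occupy Sections~\ref{sec:poincare}--\ref{sec:projection}, and Section~\ref{sec:series} combines them to prove the propositions. Section~\ref{sec:conclusion} lists open questions.

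\medskip
\noindent\textbf{Notations.}
The positive constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, never depend on $\mu$. Limits and $o(\cdot)$ refer to $\mu\downarrow0$, and $\mu$ is always small. For a subgraph $A$, we write $|A|$ for its number of vertices. The ball of radius $\varrho$ in $G$ is $B(o,\varrho)$.

\section{Preliminaries}\label{sec:prelim}

We treat the \textbf{lattice case} and the \textbf{wall case} together. In both, $V$ is a group acting on $G$ from the left, $o$ is the identity, and $b$ denotes the degree.

\subsection{The height function}
In the lattice case, fix a unit vector $\mathbf n\in\mathbb R^d$, put $\varphi(x):=x\cdot\mathbf n$, and let $\xi$ be a dummy constant. In the wall case, let $\xi$ select one side of each wall, uniformly and independently of everything else, and put
\[
\varphi(x):=\sum_{\text{selected sides }U}\big(\one_U(x)-\one_U(o)\big).
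\]
Then $\varphi(x)$ is a sum of $\dist(o,x)$ independent signs, so
\begin{equation}\label{eq:cos}
\e\,\varphi(X_t)^2=\e\dist(X_0,X_t),\qquad \e\big[e^{i\theta\varphi(X_t)}\,\big|\,X,(\eta_s)_{s\ge0}\big]=(\cos\theta)^{\dist(X_0,X_t)} .
\end{equation}
In both cases $|\varphi(x)|\le\dist(o,x)$, and the height function of $x^{-1}\xi$ is $y\mapsto\varphi(xy)-\varphi(x)$.

An \textbf{environment} is a pair $\omega=(\eta,\xi)$, where $\eta$ is critical percolation. Its law is $\P$, with expectation $\E$ and $L^2$ norm $\|\cdot\|_2$. Let $\iota$ be the measure-preserving involution that reflects $\eta$ through the origin in the lattice case, and switches all selected sides in the wall case. We call $f$ \textbf{odd} if $f\circ\iota=-f$.

Every square-integrable function $g$ of $\xi$ satisfies
\begin{equation}\label{eq:gap}
\Var(g)\lesssim\sum_{s\sim o}\E|g(s^{-1}\xi)-g(\xi)|^2 .
\end{equation}
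This is trivial in the lattice case and standard in the wall case \cite{KT}. To see it, let $\E g=0$, let $\hat g(F)$ be the Walsh coefficients, indexed by finite sets $F\subset\mathcal W$, and put $h(\mathfrak w):=\sum_{F\ni\mathfrak w}|\hat g(F)|^2/|F|$. Then $\|h\|_1=\|g\|_2^2$ and $\|h\circ s-h\|_1\le2\|g\|_2\|g\circ s-g\|_2$, so Definition~\ref{def:wall}(ii) applies.

\subsection{Estimates for static percolation}
Let $\cC_x$ be the cluster of $x$, viewed as a subgraph, and let $\cC=\cC_o$. Write $d_\eta$ for the intrinsic distance, $\cB_m:=\{y:d_\eta(o,y)\le m\}$, and $\partial\cB_m:=\{y:d_\eta(o,y)=m\}$. We call these spheres \textbf{layers}. Put
\[
\tau(x,y):=\P(x\leftrightarrow y),\qquad\tau_2(x,y):=\sum_z\tau(x,z)\tau(z,y),\qquad\langle y\rangle:=d_\eta(o,y)+\varphi(y)^2 .
\]
We quote three known results. First, the triangle condition holds in both cases (by \cite{HS,FH} and by Definition~\ref{def:wall}(iii)), and it implies \cite{AN,BA,Hut22}
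\begin{equation}\label{eq:volume}
\P(|\cC|\ge n)\asymp n^{-1/2}\quad(n\ge1),\qquad\E_{p_c-\eps}|\cC|\lesssim\eps^{-1}.
\end{equation}
Second, in the lattice case, Hutchcroft, Michta, and Slade \cite[Theorem~1.1]{HMS} proved
\begin{equation}\label{eq:HMS}
\P_{p_c-\eps}(o\leftrightarrow y)\lesssim(1+|y|)^{2-d}e^{-c\sqrt\eps|y|}\qquad(0\le\eps<p_c).
\end{equation}
Third, in the wall case, \cite[Proposition~3.2]{Hut20b} gives
\begin{equation}\label{eq:L2}
\big\|\big(\P(m\le d_\eta(x,y)<\infty)\big)_{x,y}\big\|_{\ell^2\to\ell^2}\lesssim e^{-cm}\qquad(m\ge0).
\end{equation}

By \eqref{eq:volume}, we can fix an integer $q\ge2$ such that $\P(q^k\le|\cC|<q^{k+1})\asymp q^{-k/2}$ for all $k\ge0$. The \textbf{level} of a finite subgraph $A$ is $\lev A:=\lfloor\log_q|A|\rfloor$, and from now on $\P_k:=\P(\,\cdot\mid\lev\cC=k)$. By the mass-transport principle, if $x$ is uniform in $\cC$, then $x^{-1}\omega$ has the same law as $\omega$ under $\P$ and under each $\P_k$. We call this \textbf{rerooting}. Integrating \eqref{eq:volume} gives
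\begin{equation}\label{eq:mag}
\E\big[1\wedge(|\cC|/n)\big]+\E\log^2(1+|\cC|/n)\lesssim n^{-1/2}\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:static}
The following hold for $n,m\ge1$ and $\varrho\ge0$.
\begin{itemize}
\item[(i)] $\P(y\in\cC,\,|\cC|\ge n)\lesssim n^{-1/2}\tau_2(o,y)$. In particular, $\P_k(y\in\cC)\lesssim\tau_2(o,y)$.
\item[(ii)] $\tau_2(o,\cdot)\in\ell^2(V)$ and $\sum_{y\notin B(o,\varrho)}\tau_2(o,y)^2\lesssim|B(o,\varrho)|^{-c}$.
\item[(iii)] $\E\sum_{y\in\cB_m}\langle y\rangle^k\lesssim m^{k+1}$ for each fixed integer $k\ge0$, and $\E|\cB_m|^2\lesssim m^3$.
\item[(iv)] $\P(\partial\cB_m\neq\emptyset)\lesssim1/m$. The same bound holds uniformly for Bernoulli-$p_c$ percolation on any subgraph of $G$, from any vertex.
\item[(v)] If $x$ is uniform in $\cC$, then $\P_k(|\varphi(x)|\ge cq^{k/4})\ge c$ for all large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Mark vertices independently with probability $1/n$. A cluster of size at least $n$ contains a mark with probability at least $1/2$. If $o$ is connected to $y$ and to a mark, then some $z$ has edge-disjoint connections to $o$, to $y$ and to a mark. Apply the BK inequality and \eqref{eq:mag}.

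(ii) On $\Z^d$, \eqref{eq:HMS} gives $\tau_2(o,y)\lesssim(1+|y|)^{4-d}$, and $d>8$. In the wall case, if $\dist(o,y)>\varrho$, then one of the two connections in each term of $\tau_2(o,y)$ spans a distance greater than $\varrho/2$. By \eqref{eq:L2}, the sum is $O(e^{-c\varrho})$.

(iii) Deleting each open edge with probability $1/(2m)$ preserves a given path of length at most $m$ with probability at least $1/2$. Thus $\P(y\in\cB_m)\le2\P_{p_c(1-1/(2m))}(o\leftrightarrow y)$. The first bound follows from \eqref{eq:HMS} on $\Z^d$. In the wall case it follows from \eqref{eq:volume} and $\E\varphi(y)^{2k}\lesssim\dist(o,y)^k$. For the second bound, two vertices of $\cB_m$ and $o$ are joined in a breadth-first search tree by three edge-disjoint paths of length at most $m$ from a common vertex. So BK gives $\E|\cB_m|^2\le(\E|\cB_m|)^3$.

(iv) This is the argument of Kozma and Nachmias \cite{KN}. Let $a_1(m)$ be the supremum of the probabilities in question. If $|\cC|<\eps m^2$, some layer with index in $(m,2m]$ has fewer than $\eps m$ vertices. Exploring up to the first such layer gives
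\[
a_1(3m)\le\frac{C}{\sqrt\eps\,m}+\eps m\,a_1(m)^2 .
\]
With $M$ large and $\eps=1/(6M)$, induction gives $a_1(3^i)\le M3^{-i}$.

(v) By (i), $\P_k(\dist(o,x)\le m)\lesssim q^{-k}\sum_{y\in B(o,m)}\tau_2(o,y)$. On $\Z^d$ the sum is $O(m^4)$, so $|x|\gtrsim q^{k/4}$ with probability at least $1/2$. The law of $x$ is invariant under the finitely many symmetries of $\Z^d$ fixing $o$, and one of them maps $x$ to a point $x'$ with $|x'\cdot\mathbf n|\ge|x|/\sqrt d$. In the wall case, \eqref{eq:L2} bounds the sum by $(\E|\cB_{Mm}|)^2+Ce^{-cMm}|B(o,m)|^{1/2}$, which is $O(m^2)$ for a large constant $M$. So $\dist(o,x)\gtrsim q^{k/2}$ with probability at least $1/2$, and $\varphi(x)$ is a sum of that many independent signs.
\end{proof}

\subsection{Environment seen by the particle}
The process $\omega_t:=X_t^{-1}(\eta_t,\xi)$ is stationary and reversible under $\p$. A \textbf{transition} is a triple $(\omega,\omega',j)$, where $j$ is the change of height. Let $\omega^e$ be $\omega$ with the edge $e$ closed. Define measures on walk transitions and on refresh transitions by
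\[
\int g\dd\Qw:=\frac1{2b}\E\sum_{x\sim o}\eta(ox)\,g(\omega,x^{-1}\omega,\varphi(x)),\qquad
\int g\dd\Qr:=\mu(1-p)\,\E\sum_{e\text{ open}}g(\omega,\omega^e,0).
\]
Equivalently, under $\Qr$ one samples $\omega'$ from $\P$ and opens each of its closed edges with weight $\mu p$. Let $Q:=\Qw+\Qr$, write $\|\cdot\|$ for the norm of $L^2(Q)$, and put
\[
\nabla f:=f(\omega')-f(\omega),\qquad\nabla_\theta u:=e^{i\theta j}u(\omega')-u(\omega).
\]
The Dirichlet form of $(\omega_t)$ is $\|\nabla f\|^2$, and $Q$ is invariant under $(\omega,\omega',j)\mapsto(\iota\omega,\iota\omega',-j)$.

For $u\in L^2(\P)$, we have
\begin{equation}\label{eq:var}
\Var(u)\lesssim\mu^{-1}\|\nabla_\theta u\|^2+\theta^2\|u\|_2^2 .
\end{equation}
Indeed, let $u_0:=\E[u\mid\xi]$. The Efron--Stein inequality gives
\begin{equation}\label{eq:ES}
\|u-u_0\|_2^2\le\mu^{-1}\|\nabla_\theta u\|^2 .
\end{equation}
By \eqref{eq:gap}, $\Var(u_0)^{1/2}\lesssim\|\nabla u_0\|_{L^2(\Qw)}\le\|\nabla_\theta u\|+|\theta|\|u\|_2+2\|u-u_0\|_2$, which proves \eqref{eq:var}.

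Let $D:=\inf_f\|j+\nabla f\|^2$, the infimum being over real measurable $f$. By \eqref{eq:var} with $\theta=0$, applied to truncations, every $f$ of finite energy is in $L^2(\P)$, and the infimum is attained. For a minimizer, $\varphi(X_t)+f(\omega_t)-f(\omega_0)$ is a martingale of variance $2Dt$. This is the usual variational formula \cite{KV,DFGW}; see also \cite[Lemma~1.5]{ZP}. Using \eqref{eq:cos} and the $L^1$ convergence to the speed \cite{GJPSWY}, or the symmetries of $\Z^d$, we get
\begin{equation}\label{eq:D}
2D=v\quad\text{in the wall case},\qquad 2D=\sigma^2\quad\text{in the lattice case, for every }\mathbf n .
\end{equation}

Let $W:=\one\{|\cC|\ge\mu^{-1/2}\}/\P(|\cC|\ge\mu^{-1/2})$. For $\theta\in\mathbb R$ and $\beta\ge0$, define
\[
\cE_{\theta,\beta}(u):=\|\nabla_\theta u\|^2+\beta\,\E[W|u|^2],\qquad\Lambda(\theta,\beta):=\inf_{\|u\|_2=1}\cE_{\theta,\beta}(u).
\]
The form $\cE_{\theta,\beta}$ is a bounded perturbation of the Dirichlet form of the refresh dynamics. Its self-adjoint operator $H=H_{\theta,\beta}$ satisfies the Feynman--Kac formula
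\begin{equation}\label{eq:FK}
(e^{-tH}u)(\omega)=\e\big[e^{i\theta\varphi(X_t)-\beta Z_t}u(\omega_t)\,\big|\,\omega_0=\omega\big].
\end{equation}

\begin{lemma}\label{lem:spectral}
With $\Lambda=\Lambda(\theta,\beta)$, we have
\begin{equation}\label{eq:rankone}
\sup_{t\ge0}\|e^{-tH}1-e^{-t\Lambda}\|_2^2\lesssim\Lambda/\mu+\theta^2 .
\end{equation}
Moreover, for each $\eps>0$ there is $u$ with $|u|\le1$, $u\circ\iota=\bar u$, $\cE_{\theta,\beta}(u)\le\Lambda+\eps$, and $\|u-1\|_2^2\lesssim(\Lambda+\eps)/\mu+\theta^2$.
\end{lemma}

\begin{proof}
Choose $u$ with $\|u\|_2=1$, $\E u\ge0$ and $\cE_{\theta,\beta}(u)\le\Lambda+\eps$. By \eqref{eq:var},
\[
\|u-1\|_2^2=2(1-\E u)\le2\Var(u)\lesssim(\Lambda+\eps)/\mu+\theta^2 .
\]
Since $|e^{-tx}-e^{-t\Lambda}|^2\le t(x-\Lambda)$ for $x\ge\Lambda$, the spectral theorem gives $\|e^{-tH}u-e^{-t\Lambda}u\|_2^2\le t\eps$. Letting $\eps\downarrow0$ proves \eqref{eq:rankone}. For the second claim, project the values of $u$ onto the closed unit disk, and then replace $u$ by $(u+\overline{u\circ\iota})/2$. Neither step increases $\cE_{\theta,\beta}(u)$ or $\|u-1\|_2$.
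\end{proof}

\section{Scaling limits}\label{sec:main}

The theorems follow from the next two propositions, which are proved in Section~\ref{sec:series}.

\begin{proposition}[Series law]\label{prop:series}
We have $D\asymp\mu^{3/4}$. Moreover, there is $\kappa=\kappa(\mu)\asymp\mu/\log(1/\mu)$, not depending on $\mathbf n$, with the following property. If $\lambda,\nu\in[0,\infty)$ and $\theta=\theta(\mu)$ satisfies $D\theta^2/\kappa\to\lambda$, then
\[
\Lambda(\theta,\nu\kappa)/\kappa\longrightarrow\psi(\lambda+\nu).
\]
\end{proposition}

\begin{proposition}\label{prop:other}
Let $\theta=\theta(\mu)\ne0$ tend to zero.
\begin{itemize}
\item[(i)] If $D\theta^2/\kappa\to0$, then $\Lambda(\theta,0)/(D\theta^2)\to1$.
\item[(ii)] If $\log(1/|\theta|)=o(\log(1/\mu))$, then $c\mu\le\Lambda(\theta,0)\log(1/|\theta|)\le C\mu$ for all small $\mu$, where $c$ and $C$ do not depend on the function $\theta(\cdot)$.
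\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:wall} and~\ref{thm:lattice}]
Set $T:=1/\kappa$. In Proposition~\ref{prop:series} we have $\theta\to0$ and $\Lambda=o(\mu)$. Hence \eqref{eq:rankone} gives, for fixed $t$,
\begin{equation}\label{eq:conv}
e^{-tTH_{\theta,\nu\kappa}}1\longrightarrow e^{-t\psi(\lambda+\nu)}\quad\text{in }L^2(\P).
\end{equation}
These operators are contractions. So a finite product of them, applied to $1$, converges to the product of the limits.

In the lattice case, let $0=t_0<\dots<t_m$, $\zeta_l\in\mathbb R^d$ and $\nu_l\ge0$. In the $l$-th factor, choose $\theta$ and $\mathbf n$ with $\theta\mathbf n=\zeta_l/(\sigma\sqrt T)$, so that $\lambda=|\zeta_l|^2/2$. By \eqref{eq:FK} and the Markov property,
\[
\e\prod_{l=1}^m\exp\Big(i\zeta_l\cdot\frac{X_{t_lT}-X_{t_{l-1}T}}{\sigma\sqrt T}-\nu_l\frac{Z_{t_lT}-Z_{t_{l-1}T}}{T}\Big)\longrightarrow\prod_{l=1}^me^{-(t_l-t_{l-1})\psi(|\zeta_l|^2/2+\nu_l)} .
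\]
By \eqref{eq:psi}, the right-hand side is the corresponding transform of $(\mathbf B_S,S)$. This proves Theorem~\ref{thm:lattice}.

In the wall case, the same argument with $\theta=0$ shows that $(Z_{tT}/T)_t$ converges to $S$. Next define $\theta\in[0,\pi/2)$ by $\cos\theta=e^{-\lambda/(vT)}$. Then $D\theta^2/\kappa\to\lambda$, so \eqref{eq:cos} and \eqref{eq:conv} give
\[
\e\exp\Big(-\lambda\frac{\dist(X_0,X_{tT})}{vT}-\nu\frac{Z_{tT}}T\Big)\longrightarrow\e\,e^{-(\lambda+\nu)S_t}.
\]
Hence $\dist(X_0,X_{tT})/(vT)-Z_{tT}/T\to0$ in probability for each $t$, and Theorem~\ref{thm:wall} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
For (i), choose $\theta$ as above with $t$ in place of $T$. Proposition~\ref{prop:other}(i) gives $t\Lambda(\theta,0)\to\lambda$, so $\e\,e^{i\theta\varphi(X_t)}\to e^{-\lambda}$ by \eqref{eq:rankone}. This is the claim in both cases.

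For (ii), fix $x>0$ and put $\varrho:=e^{x\mu t}$. For each fixed $z\ne0$, Proposition~\ref{prop:other}(ii) and \eqref{eq:rankone} give
\[
e^{-C/x}-o(1)\le\e\,e^{iz\varphi(X_t)/\varrho}\le e^{-c/x}+o(1).
\]
Averaging over a standard Gaussian $z$ gives the same bounds for $\e\exp(-\varphi(X_t)^2/(2\varrho^2))$. Therefore
\[
\p(|\varphi(X_t)|\le\varrho^{1/2})\le e^{-c/x}+o(1),\qquad\p(|\varphi(X_t)|\le\varrho^2)\ge e^{-C/x}-o(1).
\]
The first bound, with $x$ small, gives the lower bound on the distance. The second, with $x$ large, gives the upper bound. On $\Z^d$ we apply it to each coordinate. In the wall case we note that, given $\dist(X_0,X_t)\ge\varrho^8$, the event $|\varphi(X_t)|\le\varrho^2$ has probability $o(1)$.
\end{proof}

\section{A Poincar\'e inequality at each level}\label{sec:poincare}

A \textbf{cluster function} is a measurable function of $(\cC,\xi)$. For a real cluster function $w$, let $m_k(w)$ be the midpoint of the interval of medians of $w$ under $\P_k$. For complex $w$, we apply $m_k$ to the real and imaginary parts separately. Odd functions have $m_k=0$.

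The level of a transition is the level of $\cC(\omega')$, the smaller of its two clusters. For a set $I$ of levels, $\|\cdot\|_I$ is the $L^2(Q)$ norm restricted to transitions with level in $I$. Put
\[
r:=\mu^{-1/4},\qquad L:=\lfloor\log_q r^2\rfloor\asymp\log(1/\mu),
\]
and define, with both infima over real cluster functions,
\begin{equation}\label{eq:kappa}
\kappa:=\inf\{\|\nabla h\|^2:\ m_0(h)=1,\ m_L(h)=0\},\qquad D_*:=\inf_f\|j+\nabla f\|^2\ \ge D .
\end{equation}

\subsection{Gluing two clusters}

\begin{lemma}\label{lem:poincare}
For every $\eps>0$ there is an integer $M$ with the following property. Let $k\ge0$, let $w$ be a real cluster function, let $a\in\mathbb R$, and put
\[
\alpha:=aj+\nabla w,\qquad t:=M\Big(|a|+(\mu^{-1}+q^{2k})^{1/2}\|\alpha\|_{[k,k+M]}\Big).
\]
Then $\P_{k'}(|w-m_k(w)|>t)\le\eps$ for $k'\in\{k,k+1\}$. Also, if $x$ is uniform in $\cC$, then
\begin{equation}\label{eq:inside}
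\P_k\big(|a\varphi(x)+w(x^{-1}\omega)-w(\omega)|>t\big)\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: the energy in terms of subgraphs.}
For a finite connected subgraph $A$, let $\pi(A):=p^{|E(A)|}(1-p)^{|\partial A|}$, where $\partial A$ is the set of edges that touch $A$ and are not in $A$. This is the probability that $A$ is a cluster. For $x\in A$, put
\[
F_A(x):=a\varphi(x)+w(x^{-1}A,x^{-1}\xi),\qquad\cD(A):=\sum_{xy\in E(A)}\E_\xi|F_A(x)-F_A(y)|^2,
\]
where $\E_\xi$ averages over $\xi$. With $\diam$ denoting the intrinsic diameter, Cauchy--Schwarz and rerooting give
\begin{equation}\label{eq:walkenergy}
\E_\xi|F_A(x)-F_A(y)|^2\le\diam(A)\,\cD(A),\qquad\E\big[\cD(\cC)/|\cC|;\ \lev\cC\in I\big]\lesssim\|\alpha\|_I^2 .
\end{equation}
Let $A^e_x$ be the component of $x$ after the edge $e$ is deleted from $A$. For any fixed edge $e$, the map $(A,x)\mapsto(x^{-1}A,x^{-1}e)$ is at most two-to-one, so
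\begin{equation}\label{eq:refreshenergy}
\sum_{A\ni e}\pi(A)\sum_{x\in A:\ \lev A^e_x\in I}\E_\xi|F_A(x)-F_{A^e_x}(x)|^2\lesssim\mu^{-1}\|\alpha\|_I^2 .
\end{equation}

\medskip\noindent
\textit{Step 2: comparison of independent clusters.}
Put $n=q^k$, and fix $z\in V$ and $J\ge1$. Let $U$ and $z^{-1}U'$ have the laws of $\cC$ under $\P_k$ and $\P_{k'}$, independently of each other and of $\xi$. Each admissible pair $(U,U')$ has probability of order $n\pi(U)\pi(U')$. Let $\mathcal G$ be the event that $U$ and $U'$ are disjoint and both have diameter at most $J\sqrt n$. By Lemma~\ref{lem:static}(i) and (iv),
\begin{equation}\label{eq:good}
\P(\mathcal G^c)\lesssim\sum_y\tau_2(o,y)\tau_2(z,y)+1/J .
\end{equation}
The sum tends to zero as $z\to\infty$, by Lemma~\ref{lem:static}(ii).

In the rest of this step, constants may depend on $z$ and $J$. Fix a geodesic $\gamma=(e_1,\dots,e_m)$ of $G$ from $o$ to $z$, and let $\widehat U:=U\cup\gamma\cup U'$. Choose $M$, depending only on $z$, so that $\lev\widehat U\in I:=[k,k+M]$. Let $x\in U$ and $y\in U'$ be uniform. We claim that consecutive terms of the list
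\begin{equation}\label{eq:list}
F_U(o),\quad F_U(x),\quad F_{\widehat U}(x),\quad F_{\widehat U}(y),\quad F_{U'}(y),\quad F_{U'}(z)
\end{equation}
differ by a quantity whose second moment on $\mathcal G$ is $O((\mu^{-1}+n^2)\|\alpha\|_I^2)$. The last two differences are treated like the first two, so we consider the first three.

For the first, \eqref{eq:walkenergy} gives the bound $J\sqrt n\,\E_k\cD(\cC)\lesssim n^2\|\alpha\|_I^2$.

For the second, let $U_i$ be the component of $o$ in $U\cup U'\cup\{e_1,\dots,e_i\}$. Then $U_0=U$ and $U_m=\widehat U$, and either $U_{i-1}=U_i$ or $U_{i-1}=(U_i)^{e_i}_x$. For every $A$ and $i$,
\begin{equation}\label{eq:preimage}
\sum_{\text{disjoint }(U,U'):\ U_i=A}\pi(U)\pi(U')\lesssim\pi(A).
\end{equation}
To see this, specify which of $e_1,\dots,e_i$ lie outside $U\cup U'$, and delete these edges from $A$. The component of $o$ is then $U$. If $z\in A$, the component of $z$ is $U'$, and $\pi(A)\gtrsim\pi(U)\pi(U')$. If $z\notin A$, then $\pi(A)\gtrsim\pi(U)$, and $\sum_{U'\ni z}\pi(U')\le1$. This proves \eqref{eq:preimage}. Each triple $(U,U',x)$ has probability of order $\pi(U)\pi(U')$. So \eqref{eq:preimage} and \eqref{eq:refreshenergy}, summed over $i$, give the bound $O(\mu^{-1}\|\alpha\|_I^2)$.

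For the third, let $N(A,g)$ be the number of pairs $(x,y)\in A^2$ such that every path in $A$ from $x$ to $y$ meets the translate $g\gamma$. Every pair in $U\times U'$ is counted by $N(\widehat U,o)$. By \eqref{eq:walkenergy} and \eqref{eq:preimage}, the second moment is at most
\[
Cn^{-1/2}\,\E\big[\cD(\cC)N(\cC,o);\ \lev\cC\in I,\ \diam\cC\le C\sqrt n\big].
\]
By rerooting, we may replace $N(\cC,o)$ by $|\cC|^{-1}\sum_{g\in\cC}N(\cC,g)$. A shortest path in $\cC$ between two given vertices meets only $O(\sqrt n)$ translates of $\gamma$, so this average is $O(n^{3/2})$. The result is $O(n^2\|\alpha\|_I^2)$ by \eqref{eq:walkenergy}. This proves the claim.

\medskip\noindent
\textit{Step 3: conclusion.}
Choose $z$ and $J$ so that the bound \eqref{eq:good} is at most $\eps/2$ for $z$ and for all its neighbors. Markov's inequality for the first difference in \eqref{eq:list} gives \eqref{eq:inside} when $M$ is large. Let $\cC,\cC'$ be independent clusters with laws $\P_k,\P_{k'}$. Summing all five differences gives, for large $M$ and every $s\in B(o,1)$,
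\begin{equation}\label{eq:compare}
\P\big(|w(\cC,\xi)-w(\cC',(zs)^{-1}\xi)|>t\big)\le\eps .
\end{equation}
Take $k'=k$, and use \eqref{eq:compare} once with $s$ and once with $o$. Since $z^{-1}\xi$ has the law of $\xi$, we obtain
\[
\P\big(|w(\cC,\xi)-w(\cC',s^{-1}\xi)|>2t\big)\le2\eps\qquad(s\in B(o,1)).
\]
For $t'>t$, let $g:=1\wedge\big(\sqrt\eps\,(w-m_k(w))_+/t'\big)$. By conditioning on $\xi$ and using \eqref{eq:gap},
\[
\Var_{\P_k}(g)\lesssim\sum_{s\in B(o,1)}\E|g(\cC,\xi)-g(\cC',s^{-1}\xi)|^2\lesssim\eps .
\]
As $\P_k(g=0)\ge1/2$, it follows that $\P_k(g=1)\lesssim\eps$. The same holds for $-w$, so $\P_k(|w-m_k(w)|>t/\sqrt\eps)\le C\eps$ with $C$ depending only on $G$. Now \eqref{eq:compare} with $k'=k+1$ transfers this bound to $\P_{k+1}$. Renaming $\eps$ and $M$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:median}
There is a constant $M_0$ such that every complex cluster function $w$ satisfies
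\begin{equation}\label{eq:telescope}
|m_{k'}(w)-m_k(w)|^2\lesssim(k'-k)\,\mu^{-1}\|\nabla w\|^2_{[k,k'+M_0]}\qquad(0\le k\le k'\le L).
\end{equation}
If $w=w_\mu$ satisfies $\|\nabla w\|^2=o(\mu)$, then:
\begin{itemize}
\item[(i)] $\max_{k\le L}\E_k[|w-m_k(w)|\wedge1]\to0$;
\item[(ii)] $w-m_0(w)\to0$ in $\P$-probability;
\item[(iii)] $r\,\E\big[|w-m_L(w)|\wedge1;\ |\cC|\ge\delta r^2\big]\to0$ for each fixed $\delta>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:poincare} with $a=0$ to the real and imaginary parts, noting that $q^{2L}\le\mu^{-1}$. With $\eps=1/4$ it gives $|m_{k+1}-m_k|^2\lesssim\mu^{-1}\|\nabla w\|^2_{[k,k+M_0]}$ for $k\le L$, and \eqref{eq:telescope} follows by Cauchy--Schwarz. If $\|\nabla w\|^2=o(\mu)$, the lemma shows that for fixed $J$, both $\E_k[|w-m_k|\wedge1]$ and $|m_{k+1}-m_k|$ tend to zero uniformly in $k\le L+J$. This gives (i). It also gives (ii) and (iii), because $\P(\lev\cC>J)$ and $r\P(\lev\cC>L+J)$ are $O(q^{-J/2})$.
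\end{proof}

\subsection{Logarithmic cutoffs}
For integers $k,N\ge1$, put $\chi_{k,N}:=1\wedge\big((\log_q|\cC|-k)_+/N\big)$.

\begin{lemma}\label{lem:cutoff}
For every bounded cluster function $g\ge0$,
\[
\int g(\omega')\,|\nabla\chi_{k,N}|^2\dd Q\lesssim\frac{\mu}{N^2}\Big(\sup g+\sum_{i=k}^{k+N-1}\E_ig\Big).
\]
\end{lemma}

\begin{proof}
The only transitions that contribute are those where $\lev\cC(\omega')<k+N$, and $\omega$ is obtained from $\omega'$ by opening an edge from $\cC=\cC(\omega')$ to a vertex $y\notin\cC$. For these,
\[
|\nabla\chi_{k,N}|\le N^{-1}\log_q\big(1+|\cC_y|/(|\cC|\vee q^k)\big).
\]
Given $\cC$, there are at most $b|\cC|$ such edges, and $|\cC_y|$ is stochastically dominated by the size of an unconditioned cluster. By \eqref{eq:mag}, the integral is at most
\[
C\mu N^{-2}\,\E\big[g\,|\cC|\,(|\cC|\vee q^k)^{-1/2};\ \lev\cC<k+N\big].
\]
Now sum over levels, using $\P(\lev\cC=i)\asymp q^{-i/2}$.
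\end{proof}

\begin{corollary}\label{cor:orders}
We have $\kappa\asymp\mu/L$ and $D_*\gtrsim\mu r$.
\end{corollary}

\begin{proof}
The lower bound on $\kappa$ is \eqref{eq:telescope}. For the upper bound, take $h=1-\chi_{1,L-1}$ and apply Lemma~\ref{lem:cutoff}. Next, let $f$ be a real cluster function, and use Lemma~\ref{lem:poincare} with $w=f$, $a=1$ and $k=L$. By rerooting, both $f(\omega)$ and $f(x^{-1}\omega)$ are within $t$ of $m_L(f)$ outside an event of $\P_L$-probability $2\eps$. With \eqref{eq:inside}, this gives $\P_L(|\varphi(x)|>3t)\le3\eps$. For a small constant $\eps$, Lemma~\ref{lem:static}(v) then forces $\sqrt r\lesssim t\lesssim1+\mu^{-1/2}\|j+\nabla f\|$.
\end{proof}

\section{A corrector with uniformly integrable energy}\label{sec:corrector}

We next construct a test function for $D_*$. An upper bound on its energy is not sufficient for our purposes. We also need to know that the energy is carried by typical large clusters.

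\begin{proposition}\label{prop:corrector}
For each integer $R\ge2$ there is an odd real cluster function $f_R$, with $|f_R|\le|\cC|$, such that $\alpha_R:=j+\nabla f_R$ satisfies
\begin{equation}\label{eq:moments}
\int\alpha_R^2\dd\Qw\lesssim R^{-3},\qquad\int\alpha_R^2\dd\Qr\lesssim\mu R,\qquad\int\alpha_R^4\dd\Qr\lesssim\mu R^2 .
\end{equation}
For every measurable $g$ with values in $[0,1]$ and every $\delta\in(0,1)$,
\begin{equation}\label{eq:UI}
\int g(\omega)\,\alpha_R^2\dd\Qr\lesssim\mu R\Big(\delta^{1/8}+\big(R\,\E[g;\ |\cC|>\delta R^2]\big)^{1/4}\Big).
\end{equation}
Finally, let $f_\infty:=|\cC|^{-1}\sum_{y\in\cC}\varphi(y)$. Then $\alpha_\infty:=j+\nabla f_\infty$ vanishes on walk transitions, and
\begin{equation}\label{eq:bary}
\int\one\{|\cC(\omega)|\le n\}\,\alpha_\infty^2\dd\Qr\lesssim\mu\sqrt n .
\end{equation}
\end{proposition}

\subsection{Construction and arm estimates}
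\textbf{Mark} each vertex independently with probability $R^{-2}$. Let $\rho$ be the intrinsic distance from $o$ to the nearest mark, so that $\rho=\infty$ when $\cC$ is unmarked. By \eqref{eq:mag}, $\P(\rho<\infty)\lesssim1/R$. Give the vertices independent exponential \textbf{labels} $\zeta_y$ of mean one.

If $\rho<\infty$, let $Y$ be the mark of $\cC$ that minimizes $\zeta_ye^{d_\eta(o,y)/R}$. If $\rho=\infty$, let $Y$ be the vertex of $\cC$ with the smallest label. (Randomly perturbed distances are used in a similar way to partition graphs in \cite{MPX}.) Given $\omega$ and the marks, $Y$ is uniform in $\cC$ if $\rho=\infty$. Otherwise it equals a mark $y$ with probability proportional to $e^{-d_\eta(o,y)/R}$, and this probability is at most
\begin{equation}\label{eq:softmax}
e^{-(d_\eta(o,y)-\rho)/R}.
\end{equation}
Define $f_R:=\E[\varphi(Y)\mid\omega]$. This is an odd cluster function, and $|f_R|\le|\cC|$.

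Let $\cT_m:=\{\partial\cB_m\ne\emptyset,\ \rho>m\}$. For a fixed neighbor $x$ of $o$, let $\cA$ be the event that $ox$ is open and $d_\eta(o,\cdot)-d_\eta(x,\cdot)$ takes at least two values on the marks of $\cC$.

\begin{lemma}\label{lem:arms}
For $m\ge R$, we have $\P(\cT_m)\lesssim R^{-1}e^{-cm/R}$ and $\P(\cA,\ \rho>m)\lesssim R^{-2}e^{-cm/R}$.
\end{lemma}

\begin{proof}
Condition on the exploration of $\cC$ and its marks up to layer $i$. By Lemma~\ref{lem:static}(iv), for a small constant $\eps$, the probability that one of the next $R$ layers has fewer than $\eps R$ vertices while layer $i+2R$ is nonempty is at most $1/2$. If all these $R$ layers have at least $\eps R$ vertices, they are unmarked with probability at most $e^{-\eps}$. So the exploration survives $2R$ further layers without meeting a mark with probability at most $(1+e^{-\eps})/2$. Iterating from layer $R$ proves the first bound.

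For the second bound, suppose that $ox$ is open, and define layers by the intrinsic distance to $\{o,x\}$. Split $\cC$ into $V_1:=\{y\in\cC:d_\eta(o,y)<d_\eta(x,y)\}$ and its complement $V_2$. A vertex of layer $i\ge1$ lies in $V_2$ exactly when it has an open edge to a vertex of $V_2$ in layer $i-1$. So the splitting is determined by the exploration, and each such vertex has an open edge to a vertex of its own part in the previous layer. In particular, both parts are connected.

Let $a_2(m)$ be the probability that $ox$ is open and both parts reach layer $m$. By BK and \eqref{eq:volume}, both parts have at least $\eps m^2$ vertices with probability $O(1/(\eps m^2))$. Otherwise, one of the parts has fewer than $\eps m$ vertices in some layer with index in $(m,2m]$. Given the exploration up to the first such layer, that part reaches layer $3m$ with probability $O(\eps)$, by Lemma~\ref{lem:static}(iv). Hence
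\[
a_2(3m)\le\frac{C}{\eps m^2}+C\eps\,a_2(m).
\]
Taking $C\eps=1/10$ yields $a_2(m)\lesssim m^{-2}$. On $\cA$, after possibly exchanging $o$ and $x$, both parts contain a mark. If also $\rho>m$, then both parts reach layer $R$, and the exploration reaches layer $m-1$ without meeting a mark. The argument of the first paragraph supplies the factor $e^{-cm/R}$.
\end{proof}

We record some consequences, for fixed integers $k\ge0$. Lemmas~\ref{lem:arms} and~\ref{lem:static}(iii), with two applications of Cauchy--Schwarz, give for $m\ge R$
\begin{equation}\label{eq:T}
\E\Big[\one_{\cT_m}\sum_{y\in\cB_{4m}}\langle y\rangle^k\Big]\lesssim\big(\P(\cT_m)\,m^3\big)^{1/4}m^{k+1/2}\lesssim R^{k+1}e^{-cm/R}.
\end{equation}
Summing over $m=2^iR$ gives the first of the bounds
\begin{equation}\label{eq:U}
\E\Big[\sum_{y\in\cC}\langle y\rangle^k;\ \rho=\infty\Big]\lesssim R^{k+1},\qquad\E\Big[\sum_{y\in\cC}\langle y\rangle^k;\ |\cC|\le n\Big]\lesssim n^{(k+1)/2}.
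\end{equation}
The second follows from the first with $R=2\lceil\sqrt n\rceil$, since a cluster of size at most $n$ is then unmarked with probability at least $1/2$. For $k\ge1$, summing \eqref{eq:U} over dyadic cluster sizes gives
\begin{equation}\label{eq:V}
\E[\Psi_k;\ |\cC|\le n]\lesssim n^{k/2},\quad\E[\Psi_k;\ \rho=\infty]\lesssim R^k,\quad\text{where }\Psi_k:=\sum_{y\in\cC}\Big(\frac{\langle y\rangle^k}{|\cC|^{1/2}}+\frac{\langle y\rangle^{k+1}}{|\cC|}\Big).
\end{equation}

Let $\ell:=d_\eta(o,Y)$. A union bound over marks gives $\E[\langle Y\rangle^k;\ \rho<\infty,\ \ell\le2R]\lesssim R^{k-1}$. For $m\ge R$, use \eqref{eq:softmax} when $\rho\le m$ and \eqref{eq:T} when $\rho>m$. This gives
\[
\E[\langle Y\rangle^k;\ \rho<\infty,\ 2m<\ell\le4m]\lesssim R^{-2}\big(e^{-m/R}m^{k+1}+R^{k+1}e^{-cm/R}\big)\lesssim R^{k-1}e^{-cm/R}.
\]
Summing these bounds, and using \eqref{eq:V} for unmarked clusters, we obtain
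\begin{equation}\label{eq:Y}
\E\langle Y\rangle^{k+1}\lesssim R^k\quad(k\ge1),\qquad\E[\ell;\ \rho<\infty,\ \ell>m]\lesssim e^{-cm/R}\quad(m\ge0).
\end{equation}
In particular, $\E\ell^2\lesssim R$.

\subsection{Proof of Proposition~\ref{prop:corrector}}

\textit{Step 1: walk transitions.}
Across an open edge $ox$, the value of $\alpha_R$ is the change in the mean height of the selected vertex when distances are measured from $x$ instead of $o$. Given $\omega$ and the marks, the two selection laws agree off $\cA$. On $\cA$, their ratio is $1+O(1/R)$. By Jensen's inequality, it therefore suffices to prove
\begin{equation}\label{eq:goalw}
\E[\one_\cA\,\varphi(Y)^2]\lesssim R^{-1}.
\end{equation}
If $d_\eta(o,y)-d_\eta(x,y)<d_\eta(o,y')-d_\eta(x,y')$, then intrinsic geodesics from $o$ to $y$ and from $x$ to $y'$ are vertex-disjoint. Otherwise, exchanging their final segments would give the reverse inequality. So on $\cA$, for every mark $y\in\cB_m$, the event $\{y\in\cB_{m+2}\}$ occurs disjointly from a connection between $\{o,x\}$ and a mark other than $y$. By BK and Lemma~\ref{lem:static}(iii),
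\[
\E\Big[\one_\cA\sum_{\text{marks }y\in\cB_m}\varphi(y)^{2k}\Big]\lesssim R^{-3}m^{k+1}.
\]
Hence $\{\ell\le2R\}$ contributes $O(R^{-1})$ to \eqref{eq:goalw}. Now let $m\ge R$ and consider $\{2m<\ell\le4m\}$. The part with $\rho\le m$ contributes $O(e^{-m/R}R^{-3}m^2)$, by \eqref{eq:softmax}. The part with $\rho>m$ contributes $O\big((R^{-2}e^{-cm/R}\cdot R^{-3}m^3)^{1/2}\big)$, by Cauchy--Schwarz and Lemma~\ref{lem:arms}. Summing over $m=2^iR$ proves \eqref{eq:goalw}.

\medskip\noindent
\textit{Step 2: refresh transitions.}
A superscript $e$ denotes a quantity computed in $\omega^e$, with the same marks and labels. For each $y\in\cC$, fix an intrinsic geodesic $\gamma_y$ from $o$ to $y$, depending only on $\eta$. Closing an edge outside $\gamma_Y$ preserves the distance to $Y$ and decreases no other distance, so it does not change $Y$. Define $\Delta:=\varphi(Y^e)-\varphi(Y)$, and a measure $\tQ$ by
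\[
\int g\dd\tQ:=\E\sum_{e\in\gamma_Y}g\,\one\{Y^e\ne Y\}.
\]
On the transition that closes $e$, we have $\alpha_R=\E[\Delta\mid\omega]$. So the last two bounds in \eqref{eq:moments} follow from
\begin{equation}\label{eq:goalr}
\int\Delta^{2k}\dd\tQ\lesssim R^k\qquad(k=1,2).
\end{equation}
By \eqref{eq:Y}, $\int\varphi(Y)^{2k}\dd\tQ\le\E\langle Y\rangle^{k+1}\lesssim R^k$. It remains to treat $\varphi(Y^e)$.

Suppose first that $\rho^e=\infty$. Then $Y^e\ne Y$ requires that $e$ joins $\cC^e$ to another cluster of $\omega^e$, and that this cluster contains a mark or a label smaller than all labels of $\cC^e$. Given $\cC^e$ and $Y^e$, this has probability $O(R^{-1}+|\cC^e|^{-1/2})$ for each of the at most $b|\cC^e|$ candidate edges, by \eqref{eq:mag}. Summing from the viewpoint of $\omega^e$, and using \eqref{eq:U} and \eqref{eq:V}, we get
\[
\int_{\rho^e=\infty}\varphi(Y^e)^{2k}\dd\tQ\lesssim\E\Big[(R^{-1}+|\cC|^{-1/2})\sum_{y\in\cC}\langle y\rangle^k;\ \rho=\infty\Big]\lesssim R^k .
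\]
If also $\rho=\infty$, only the alternative of a smaller label is possible. The same estimates then give
\begin{equation}\label{eq:small}
\int_{\rho=\infty,\ |\cC|\le n}\Delta^2\dd\tQ\lesssim\E[\Psi_1;\ |\cC|\le n]\lesssim\sqrt n .
\end{equation}
This computation is also valid when there are no marks at all, which proves \eqref{eq:bary}. It is clear that $\alpha_\infty=0$ on walk transitions.

Suppose next that $\rho^e<\infty$. By \eqref{eq:Y}, $\tQ(\rho^e<\infty)\lesssim1$. We claim that for $m\ge R$,
\begin{equation}\label{eq:tail}
\tQ(\rho^e<\infty,\ 8m<\ell^e\le16m)\lesssim e^{-cm/R}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\ell>m$, use \eqref{eq:Y}.
\item Suppose $\ell\le m$ and $\rho^e\le4m$. Let $N$ be the number of marks in $\cB_{16m}$. Given $\omega$ and the marks, there are at most $mN$ candidates for $e$. For each of them, \eqref{eq:softmax} bounds the probability of $8m<\ell^e\le16m$ by $Ne^{-4m/R}$. This suffices, because $\E N^2\lesssim R^{-2}m+R^{-4}m^3$.
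\item Suppose $\ell\le m$ and $\rho^e>4m$. Then $\cT_{2m}$ occurs in $\omega^e$, and $e$ has an endpoint in $\cB^e_m$. The part of $\gamma_Y$ after $e$ joins the other endpoint to a mark. It avoids $\cB^e_{2m}$, since otherwise $\rho^e\le3m$. Given the exploration of $\cB^e_{2m}$, such a connection has probability $O(1/R)$. The total is $O(R^{-1}\E[\one_{\cT_{2m}}|\cB_m|])$, and \eqref{eq:T} applies.
\end{itemize}
This proves \eqref{eq:tail}. Let $\Phi$ be the maximum of $|\varphi|$ over the marks in $\cB_{16m}$, or zero if there are none. Then
\[
\int_{\rho^e<\infty,\ \ell^e\le16m}\varphi(Y^e)^{4k}\dd\tQ\le\E[\ell\,\Phi^{4k}]\le\big(\E\ell^2\ \E\Phi^{8k}\big)^{1/2}\lesssim m^{2k}(m/R)^{1/2}.
\]
Combine this with \eqref{eq:tail} by Cauchy--Schwarz, using the total mass bound for $\ell^e\le8R$. Summing over $m=2^iR$ completes the proof of \eqref{eq:goalr}.

\medskip\noindent
\textit{Step 3: uniform integrability.}
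Let $g':=g\,\one\{|\cC|>\delta R^2\text{ or }\rho<\infty\}$. By \eqref{eq:small}, \eqref{eq:goalr} and Cauchy--Schwarz,
\[
\int g\,\Delta^2\dd\tQ\lesssim\sqrt\delta R+R\,\big(\E[\ell g']\big)^{1/2}\lesssim\sqrt\delta R+R\,(R\,\E g')^{1/4}.
\]
Finally, $\E g'\le\E[g;\,|\cC|>\delta R^2]+R^{-2}\E[|\cC|;\,|\cC|\le\delta R^2]$, and the last term is $O(\sqrt\delta/R)$. This proves \eqref{eq:UI}.\qed

\section{Averaging the environment outside the cluster}\label{sec:projection}

The infimum defining $\Lambda$ runs over functions of the whole environment, whereas Lemma~\ref{lem:poincare} concerns cluster functions. Conditioning on $\cC$ can increase the energy, because it forgets the piece that a refresh has just cut off. The next lemma shows that this cost decays as a power of the cluster size.

\begin{lemma}\label{lem:projection}
Let $|u|\le1$ and $\hat u:=\E[u\mid\cC,\xi]$. For every $\theta$ and every set $I$ of levels,
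\[
\|\nabla_\theta\hat u\|_I\le\|\nabla_\theta u\|+C\Big(\sum_{k\in I}\min\big\{q^k\|\nabla_\theta u\|^2,\ \mu q^{-ck}\big\}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of vertices outside $\cC$ that are adjacent to $\cC$ in $G$. For $y\in\mathcal N$, put
\[
h_y:=\E[u\mid\cC,\cC_y,\xi]-\hat u,\qquad\cS:=\sum_{y\in\mathcal N}\E\big[|h_y|^2\,\big|\,\cC,\xi\big].
\]
Closing an edge outside $\cC$ does not change $\hat u$. For the other transitions, we compare $\nabla_\theta\hat u$ with the conditional mean of $\nabla_\theta u$ given $\cC(\omega)$, $\xi$ and the edge involved. By Jensen's inequality, this conditional mean has norm at most $\|\nabla_\theta u\|$.

The two quantities coincide for a walk step, and for the closing of an edge of $\cC$ that is not a bridge. Suppose that a bridge is closed, splitting $\cC(\omega)$ into $A\ni o$ and $A'$, and let $y$ be its endpoint in $A'$. Then the conditional law of $\omega'$ is $\P(\,\cdot\mid\cC=A,\ \cC_y=A',\ \xi)$, so the two quantities differ by $h_y(\omega')$. Hence the squared norm of the difference at level $k$ is at most $C\mu\,\E[\cS;\ \lev\cC=k]$. We bound this in two ways. Put $n=q^k$.

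First, $\cS\le b|\cC|\Var(u\mid\cC,\xi)$. By \eqref{eq:ES}, $\mu\,\E[\cS;\ \lev\cC=k]\lesssim n\|\nabla_\theta u\|^2$.

Second, condition on $(\cC,\xi)$, and write $\E'$ for the conditional expectation. The configuration off $\cC$ is Bernoulli percolation on $G\setminus\cC$, and each $h_y$ is a centered function of $\cC_y$, bounded by $2$. Since $\cS=\E'[\bar u\sum_yh_y]$ and $|u|\le1$,
\[
\cS^2\le\sum_{y,y'\in\mathcal N}\big|\E'[h_y\overline{h_{y'}}]\big| .
\]
Each term is at most $(\E'|h_y|^2+\E'|h_{y'}|^2)/2$. It is also $O(\tau_2(y,y'))$. To see this, take two independent configurations, use the first on the edges touching its cluster of $y$, and use the second elsewhere. This couples $\cC_{y'}$ with a copy that is independent of $\cC_y$, and the two agree unless the copy meets $\cC_y$. The latter event has probability at most $\tau_2(y,y')$.

Use the first bound when $\dist(y,y')\le\varrho+2$, and the second otherwise. By the Harris inequality, moving $y$ and $y'$ to neighbors in $\cC$ changes $\tau_2$ by a bounded factor. Therefore
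\[
\cS^2\lesssim|B(o,\varrho)|\,\cS+\mathcal Y,\qquad\text{where }\ \mathcal Y:=\sum_{x,x'\in\cC:\ \dist(x,x')>\varrho}\tau_2(x,x'),
\]
and so $\cS\lesssim|B(o,\varrho)|+\sqrt{\mathcal Y}$. Rerooting and Lemma~\ref{lem:static}(i) and (ii) give
\[
\E[\mathcal Y;\ \lev\cC=k]\lesssim\sqrt n\sum_{y\notin B(o,\varrho)}\tau_2(o,y)^2\lesssim\sqrt n\,|B(o,\varrho)|^{-c}.
\]
Choose $\varrho$ with $|B(o,\varrho)|\asymp n^{1/4}$. Since $\P(\lev\cC=k)\asymp n^{-1/2}$, Cauchy--Schwarz yields $\E[\cS;\ \lev\cC=k]\lesssim n^{-1/4}+n^{-c/8}$.
\end{proof}

\section{The series law}\label{sec:series}

\subsection{Proof of Proposition~\ref{prop:series}}
We use the constant $\kappa$ of \eqref{eq:kappa}, whose definition does not involve $\mathbf n$. Corollary~\ref{cor:orders} and \eqref{eq:moments} with $R=\lceil r\rceil$ give $\kappa\asymp\mu/L$ and $D_*\asymp\mu r=r^{-3}=\mu^{3/4}$. We first prove the proposition with $D_*$ in place of $D$. So assume $D_*\theta^2/\kappa\to\lambda$, and write $\Lambda=\Lambda(\theta,\nu\kappa)$. We may take $\theta\ge0$. Constants may now depend on $\lambda$ and $\nu$.

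\medskip\noindent
\textit{Step 1: linearization.}
Fix a large constant $K$, and put $R:=\lceil Kr\rceil$ and $\alpha:=\alpha_R$. Below, $C$ and $\lesssim$ do not depend on $K$, while $O_K(\cdot)$ and $o(\cdot)$ may. By \eqref{eq:moments},
\begin{equation}\label{eq:sizes}
\theta^2\int\alpha^2\dd\Qw\lesssim K^{-3}\kappa,\qquad\theta^2\|\alpha\|^2\lesssim\theta^2\mu R\lesssim K\kappa,\qquad\theta^2R\to0 .
\end{equation}
For any function $w$,
\begin{equation}\label{eq:gauge}
|\nabla_\theta(e^{i\theta f_R}w)|=|w(\omega')-e^{-i\theta\alpha}w(\omega)| .
\end{equation}
If $|a|\le1$, then on transitions with $|w(\omega)|\le2$ we have
\begin{equation}\label{eq:linear}
\big|w(\omega')-e^{-i\theta\alpha}w(\omega)-(\nabla w+i\theta a\alpha)\big|\lesssim\Err(w,a),
\end{equation}
where $\Err(w,a):=\theta|\alpha|\big((|w(\omega)-a|\wedge1)+(\theta|\alpha|\wedge1)\big)$. We claim that for cluster functions $w=w_\mu$,
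\begin{equation}\label{eq:err}
\|\nabla w\|^2=o(\mu)\quad\Longrightarrow\quad\|\Err(w,m_L(w))\|^2\le(CK^{-3}+o(1))\kappa .
\end{equation}
The walk transitions are covered by \eqref{eq:sizes}. On refresh transitions, the first term of $\Err$ contributes $o(\theta^2\mu R)=o(\kappa)$, by Corollary~\ref{cor:median}(iii) and \eqref{eq:UI} with $\delta$ arbitrarily small. The second term contributes $O(\theta^4\mu R^2)=o(\kappa)$, by \eqref{eq:moments}.

\medskip\noindent
\textit{Step 2: the upper bound.}
Let $h$ and $f_*$ attain the two infima in \eqref{eq:kappa} up to a factor $1+o(1)$. By symmetry and convexity, we may take $f_*$ odd. Put
\[
a:=\frac1{1+\lambda+\nu},\qquad w:=a+(1-a)h+i\theta a(f_*-f_R).
\]
The imaginary part of $w$ is odd, so $m_0(w)=1$ and $m_L(w)=a$. Also
\[
\nabla w+i\theta a\alpha=(1-a)\nabla h+i\theta a(j+\nabla f_*).
\]
This has squared norm $((1-a)^2+\lambda a^2+o(1))\kappa$. By \eqref{eq:sizes}, $\|\nabla w\|^2=O_K(\kappa)=o(\mu)$.

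Let $\Pi$ be the projection onto the closed disk of radius $2$, and put $u:=e^{i\theta f_R}\Pi(w)$. Corollary~\ref{cor:median} gives $\|u\|_2\to1$ and $\E[W|u|^2]\to a^2$. On every transition,
\[
|\nabla_\theta u|\le|\nabla w+i\theta a\alpha|+C\Err(w,a).
\]
If $|w(\omega)|\le2$, this follows from \eqref{eq:gauge} and \eqref{eq:linear}, because $\Pi$ is a contraction that commutes with rotations. If $|w(\omega)|>2$, it follows from $|\nabla_\theta u|\le|\nabla w|+2\theta|\alpha|$ and $\theta|\alpha|\le\Err(w,a)$. Using \eqref{eq:err} and then letting $K\to\infty$, we obtain
\[
\limsup\Lambda/\kappa\le(1-a)^2+(\lambda+\nu)a^2=\psi(\lambda+\nu).
\]

\medskip\noindent
\textit{Step 3: reduction of the lower bound to cluster functions.}
By Step 2 and Lemma~\ref{lem:spectral}, there is $u$ with $|u|\le1$, $u\circ\iota=\bar u$, $\|u-1\|_2\to0$, and
\[
\cE_{\theta,\nu\kappa}(u)\le\Lambda+o(\kappa)\lesssim\kappa\asymp\mu/L .
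\]
Lemma~\ref{lem:projection} gives $\|\nabla_\theta\hat u\|^2\lesssim\mu L^{-c_0}$ for some $c_0\in(0,1)$. With $k_0:=\lceil L^{c_0/2}\rceil$, it also gives
\begin{equation}\label{eq:high}
\|\nabla_\theta\hat u\|_{[k_0,\infty)}\le\|\nabla_\theta u\|+o(\sqrt\kappa).
\end{equation}
Now let $w:=e^{-i\theta f_R}\hat u$. This is a cluster function with $|w|\le1$. By \eqref{eq:gauge}, $|\nabla w|\le|\nabla_\theta\hat u|+\theta|\alpha|$, so
\begin{equation}\label{eq:wenergy}
\|\nabla w\|^2=O_K(\mu L^{-c_0}),\qquad\|\nabla w\|^2_{[k_0,\infty)}=O_K(\kappa).
\end{equation}
Since $w\circ\iota=\bar w$, all the medians $m_k:=m_k(w)$ are real. Redefine $a:=m_L\in[-1,1]$. By Jensen's inequality and Corollary~\ref{cor:median}(iii),
\begin{equation}\label{eq:Wterm}
\E[W|u|^2]\ge\E[W|w|^2]=a^2+o(1).
\end{equation}
As $|f_R|\le|\cC|$ and $\theta\to0$, we have $w\to1$ in probability, so $m_0\to1$. By \eqref{eq:telescope} and \eqref{eq:wenergy}, $m_{k_0}\to1$ as well.

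\medskip\noindent
\textit{Step 4: removing the small clusters.}
Fix a small $\delta>0$, and put $N:=\lfloor\delta^2L\rfloor$. By \eqref{eq:wenergy} and the pigeonhole principle, there is an integer $k_1\in[\delta L,2\delta L]$ with $\|\nabla w\|^2_{[k_1,k_1+N+M_0]}=O_K(\delta\kappa)$. Let $a':=m_{k_1}$. By \eqref{eq:telescope},
\begin{equation}\label{eq:a1}
|a'-1|^2=O_K(\delta)+o(1),\qquad\max_{k_1\le k\le k_1+N}|m_k-a'|^2=O_K(N\delta\kappa/\mu).
\end{equation}
Let $\chi:=\chi_{k_1,N}$ and $\tilde w:=a'+\chi\cdot(w-a')$. Then $m_0(\tilde w)=a'$, $m_L(\tilde w)=a$, and
\begin{equation}\label{eq:split}
\nabla\tilde w+i\theta a\alpha=\chi(\omega)(\nabla w+i\theta a\alpha)+(1-\chi(\omega))\,i\theta a\alpha+(w(\omega')-a')\nabla\chi .
\end{equation}
We estimate the three terms in reverse order.

By Lemma~\ref{lem:cutoff}, Corollary~\ref{cor:median}(i) and \eqref{eq:a1}, the squared norm of the third term is at most
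\[
C\mu N^{-2}\big(1+o(N)+O_K(N^2\delta\kappa/\mu)\big)=O_K(\delta\kappa)+o(\kappa).
\]

The factor $1-\chi$ vanishes unless $|\cC|\le q^{3\delta L}=o(R^2)$. So by \eqref{eq:sizes} and \eqref{eq:UI}, the squared norm of the second term is at most $(CK^{-3}+o(1))\kappa$.

On levels at least $k_0$, the first term has norm at most $\|\nabla_\theta u\|+(CK^{-3/2}+o(1))\sqrt\kappa$, by \eqref{eq:gauge}--\eqref{eq:high}. On levels below $k_0$, it is supported on refresh transitions that cut a cluster of size at least $q^{k_1}$ down to size less than $q^{k_0}$. Counting from the viewpoint of $\omega'$, as in Lemma~\ref{lem:cutoff}, these have $Q$-measure $O(\mu q^{k_0-k_1/2})=o(\kappa)$. Since $|\nabla w|\le2$, the contribution of $\nabla w$ to the squared norm there is $o(\kappa)$. The contribution of $\theta\alpha$ is also $o(\kappa)$, by Cauchy--Schwarz, \eqref{eq:moments} and \eqref{eq:sizes}.

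Inserting these bounds into \eqref{eq:split} gives
\begin{equation}\label{eq:almost}
\|\nabla\tilde w+i\theta a\alpha\|\le\|\nabla_\theta u\|+\big(CK^{-3/2}+O_K(\sqrt\delta)+o(1)\big)\sqrt\kappa .
\end{equation}

\medskip\noindent
\textit{Step 5: conclusion.}
Separate real and imaginary parts. The definitions \eqref{eq:kappa} give
\[
\|\nabla\tilde w+i\theta a\alpha\|^2=\|\nabla\operatorname{Re}\tilde w\|^2+\|\theta aj+\nabla(\operatorname{Im}\tilde w+\theta af_R)\|^2\ge\kappa(a'-a)^2+\theta^2a^2D_* .
\]
Combine this with \eqref{eq:Wterm}, \eqref{eq:a1} and \eqref{eq:almost}. Letting $\mu\downarrow0$, then $\delta\downarrow0$, and then $K\to\infty$, we obtain
\[
\liminf\Lambda/\kappa\ge\min_{a\in\mathbb R}\big[(1-a)^2+(\lambda+\nu)a^2\big]=\psi(\lambda+\nu).
\]

It remains to show that $D/D_*\to1$. Testing with $e^{i\theta f}$ gives, for every $\theta$,
\begin{equation}\label{eq:quadratic}
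\Lambda(\theta,0)\le D\theta^2 .
\end{equation}
Taking $D_*\theta^2=\lambda\kappa$ with $\lambda>0$ yields $\liminf D/D_*\ge\psi(\lambda)/\lambda$. Let $\lambda\downarrow0$ and recall that $D\le D_*$.\qed

\subsection{Proof of Proposition~\ref{prop:other}}
We may assume $\theta>0$.

(i) The upper bound is \eqref{eq:quadratic}. For the lower bound, fix $\lambda>0$ and choose integers $n=n(\mu)$ with $Dn^2\theta^2/\kappa\to\lambda$. Take $u$ from Lemma~\ref{lem:spectral} with $\beta=0$ and $\eps=o(D\theta^2)$. Since $|u|\le1$,
\[
|\nabla_{n\theta}(u^n)|\le n|\nabla_\theta u|,\qquad\|u^n-1\|_2^2\le n^2\|u-1\|_2^2\lesssim Dn^2\theta^2/\mu\to0 .
\]
Hence $\Lambda(n\theta,0)\le(1+o(1))n^2(\Lambda(\theta,0)+\eps)$. Proposition~\ref{prop:series} now gives $\liminf\Lambda(\theta,0)/(D\theta^2)\ge\psi(\lambda)/\lambda$. Let $\lambda\downarrow0$.

(ii) For the upper bound, put $N:=\lfloor\log_q(1/\theta)\rfloor$, $\chi:=\chi_{1,N}$ and $u:=(1-\chi)e^{i\theta f_\infty}$. Then $\|u\|_2\to1$ and $|\nabla_\theta u|\le|\nabla\chi|+(1-\chi(\omega))\theta|\alpha_\infty|$. By Lemma~\ref{lem:cutoff} and \eqref{eq:bary},
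\[
\|\nabla_\theta u\|^2\lesssim\mu/N+\theta^2\mu q^{N/2}\lesssim\mu/N .
\]
For the lower bound, we display the dependence on the refresh rate. Since $\Qw$ does not depend on $\mu$ and $\Qr$ is proportional to $\mu$, the ratio $\Lambda_\mu(\theta,0)/\mu$ is nonincreasing in $\mu$. Define $\mu'\in(0,1)$ by $\theta^2=(\mu')^{1/4}/\log(1/\mu')$. Then $\mu'\to0$ and $\log(1/\mu')\asymp\log(1/\theta)$, so eventually $\mu'\ge\mu$. Moreover, $D(\mu')\theta^2\asymp\kappa(\mu')$. Proposition~\ref{prop:series}, applied along subsequences, gives
\[
\frac{\Lambda_\mu(\theta,0)}{\mu}\ge\frac{\Lambda_{\mu'}(\theta,0)}{\mu'}\gtrsim\frac{\kappa(\mu')}{\mu'}\asymp\frac1{\log(1/\theta)} .
\]
This completes the proof.\qed

\section{Concluding remarks and questions}\label{sec:conclusion}

The walls serve only to express the graph distance through a height function. The convergence of the clock uses just the case $\theta=0$, for which we may take $\varphi\equiv0$ and omit Section~\ref{sec:corrector}. Our proof therefore shows that $(Z_{tT}/T)_t$ converges to $S$, with $T\asymp\mu^{-1}\log(1/\mu)$, on every Cayley graph that satisfies Definition~\ref{def:wall}(iii). We have not proved that the distance follows the clock in this generality. We expect that it does on all nonelementary hyperbolic groups.

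The normalizing constants are characterized by the variational problems \eqref{eq:kappa}, and we have estimated them only up to bounded factors. Do $D/\mu^{3/4}$ and $\kappa\log(1/\mu)/\mu$ converge? Both problems involve only functions of one cluster, so the limits should be given by analogous problems on the continuum random tree.

In the regime of Theorem~\ref{thm:other}(ii), the displacement should be set by the largest cluster visited. The resistor heuristic then suggests that $(\mu t)^{-1}\log\dist(X_0,X_t)$ converges in law to a multiple of the reciprocal of an exponential variable. Proving this would require the exact asymptotics of $\Lambda$ in Proposition~\ref{prop:other}(ii).

\end{document}
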